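# The self-linking formula for braids in planar open books, by winding numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamuro and Pavelescu extended Bennequin's self-linking formula to braids in annulus and pants open books. We give a short proof of both of their formulas, directly from the definition of the self-linking number. The complement of the binding embeds in $\mathbb C\times S^1$. There, one rational function computes all intersection numbers with a Seifert surface, and the constant vector field $\partial_x$ trivialises the contact structure. The same proof covers every planar open book.

## 1. Introduction

### Setting

Let $D\subset\mathbb C$ be the closed unit disc. Let $\Delta_2,\dots,\Delta_r$ be disjoint closed round discs in its interior, with centres $p_2,\dots,p_r$. The page $S$ is $D$ minus the interiors of these *holes*. Its boundary circles carry the boundary orientation, so $\gamma_1=\partial D$ runs counterclockwise and $\gamma_j=\partial\Delta_j$ runs clockwise for $j\ge2$.

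Let $\phi$ be a diffeomorphism of $S$ that is the identity near $\partial S$. Put
$$M=S\times[0,1]/\sim,\qquad (z,1)\sim(\phi(z),0),\qquad (z,t)\sim(z,t')\ \text{ for } z\in\partial S,$$
oriented by $dx\wedge dy\wedge dt$. The binding is $B=\gamma_1\cup\dots\cup\gamma_r$. The distance to $\partial S$ and the angle $2\pi t$ are polar coordinates on its normal discs. Let $\xi=\ker\alpha$ be a compatible contact structure: $\alpha\wedge d\alpha>0$, $d\alpha>0$ on the open pages, and $\alpha>0$ on $B$.

Fix a smaller concentric disc $D_0\subset D$ whose interior contains the holes and the support of $\phi$. Let $b\subset M\setminus B$ be a transverse $n$-braid, that is, a link positively transverse to $\xi$ and to the pages, meeting each page $n$ times. As in [KP], $b$ meets the page $t=0$ in points $x_1,\dots,x_n$ of the collar $D\setminus D_0$, and it is described by a word in the following generators.

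- $\sigma_i$ exchanges $x_i$ and $x_{i+1}$ by a local counterclockwise half twist.
- $\rho_j$ moves $x_n$ counterclockwise along a simple loop that encloses $\Delta_j$, but no other hole and no other $x_i$.

Let $a_\sigma$ be the total exponent sum of the $\sigma_i$, and let $a_j$ be the exponent sum of $\rho_j$.

For a Seifert surface $F$ of $b$, choose a nowhere zero section $e$ of $\xi|_F$, and let $b^e$ be the push-off of $b$ along $e$. The self-linking number is the intersection number
$$sl(b,F)=F\cdot b^e.$$

**Theorem A** (Kawamuro–Pavelescu [KP, Theorems 4.1 and 5.6]). *Let $b$ be null-homologous.*

1. *Let $S$ be an annulus and $\phi$ the $k$-th power of the positive Dehn twist. Write $a_\rho=a_2$. For every Seifert surface $F$,*
$$sl(b,F)=\begin{cases}-n+a_\sigma+a_\rho\left(1-\dfrac{a_\rho}{k}\right),&k\ne0,\\[2mm] -n+a_\sigma,&k=0.\end{cases}$$

2. *Let $S$ be a pair of pants and $\phi=T_1^{k_1}T_2^{k_2}T_3^{k_3}$, where $T_j$ is the positive Dehn twist parallel to $\gamma_j$ and the $k_j$ are arbitrary integers. The equations*
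$$a_2=(k_1+k_2)s_2+k_1s_3,\qquad a_3=k_1s_2+(k_1+k_3)s_3$$
*have an integer solution. For every integer solution there is a Seifert surface $F$ with $F\cdot\gamma_2=s_2$ and $F\cdot\gamma_3=s_3$, and every such $F$ satisfies*
$$sl(b,F)=-n+a_\sigma+a_2(1-s_2)+a_3(1-s_3)-(s_2+s_3)k_1.$$

### Previous proofs

Bennequin [Be] proved $sl=-n+a_\sigma$ when the page is a disc.

The proof of Theorem A in [KP] first stabilises the braid to make the $s_j$ nonnegative. It then builds an immersed surface in several stages, resolves its branch, clasp and ribbon intersections, and counts the singularities of the characteristic foliation. Kawamuro [K] extended this construction to all planar pages.

Ito and Kawamuro [IK1, Theorem 3.10] proved a formula for pages of any genus; see also [IK2]. They too construct a special Seifert surface and count singularities, now of its open book foliation. A structural stability theorem relates that foliation to a characteristic foliation.

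There are also formulas for the change of $sl$ under contact surgery [C, DK]. Their input is a contact surgery diagram of the knot, rather than a braid word.

### What is new

The formulas are known; the contribution is the proof. It uses no foliations, resolution of singularities, stabilisation or contact surgery, and it does not assume Bennequin's formula. There are no cases according to the signs of the $k_j$ or $s_j$.

For Theorem A we take for granted only elementary differential topology: winding and intersection numbers, transversality, and the fact that a null-homologous link has a Seifert surface. The number of holes plays no role, so we prove the planar formula of [K] at the same time (Theorem B). Pages of positive genus are not treated.

The individual ingredients are familiar. Viewing a braid as a loop of polynomials is classical [BB, §1.4.1], as is studying the level sets of their arguments (see [BH]). The coordinates of §2 are the usual description of a planar open book as surgery on a closed pure braid. Correcting a convenient framing by the zeros of a section of $\xi$ is the standard relative Euler class argument, used for rotation numbers in [DK, DKL].

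## 2. Coordinates and the general formula

Write $w(g)$ for the winding number of a loop $g$ in $\mathbb C\setminus\{0\}$. Sums and products over $j$ or $l$ run from $2$ to $r$ unless otherwise indicated.

Extend $\phi$ by the identity over the holes. Choose an isotopy $\psi_t$ of $D$, supported in $D_0$, with $\psi_0=\mathrm{id}$ and $\psi_1=\phi$. For Theorem A we write one down in §5. For general $\phi$ it exists by Smale's theorem [S]: a diffeomorphism of a disc that is the identity near the boundary is isotopic to the identity through such diffeomorphisms. Reparametrise $\psi_t$ to be stationary near $t=0$ and $t=1$.

The map
$$(z,t)\longmapsto(\psi_t(z),t)$$
respects the gluing $(z,1)\sim(\phi(z),0)$. It therefore embeds $M\setminus B$ in $\mathbb C\times\mathbb R/\mathbb Z$, preserving orientation and taking pages into horizontal planes. **We use these as coordinates on $M\setminus B$.** If $y_i(t)\in S$ are the original strands of $b$, then the strands and the centres of the holes are now
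$$z_i(t)=\psi_t(y_i(t)),\qquad p_j(t)=\psi_t(p_j).$$

Let $U_j\subset D_0$ be disjoint open discs, slightly larger than the $\Delta_j$, on which $\phi$ is the identity and which the $y_i(t)$ never enter. For $2\le j,l\le r$ define
$$Q_{jl}=w\big(\psi_t(q)-p_l(t)\big),\qquad q\in U_j\setminus\{p_j\}.\tag{1}$$
By continuity this does not depend on $q$. For the same reason, $w(\psi_t(q)-\psi_t(q'))=Q_{jj}$ for all distinct $q,q'\in U_j$. Take $q'=q-\varepsilon\nu$, divide the loop by $\varepsilon$, and let $\varepsilon\to0$. This gives
$$w\big(d_q\psi_t(\nu)\big)=Q_{jj}\qquad\text{for } q\in U_j \text{ and any vector }\nu\ne0.\tag{2}$$

**Theorem B.** *Let $s=(s_2,\dots,s_r)\in\mathbb Z^{r-1}$ and $a=(a_2,\dots,a_r)$. The braid $b$ has a Seifert surface $F$ with $F\cdot\gamma_j=s_j$ for all $j\ge2$ if and only if $Qs=a$. Every such surface satisfies*
$$sl(b,F)=-n+a_\sigma+\sum_j s_j\,(Q_{jj}-a_j).$$

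The proof uses the following curves in $M\setminus(B\cup b)$.

- $\mu_i$ is a small counterclockwise circle about $x_i$ in the page $t=0$. It is a positive meridian of $b$.
- $\gamma_j$, for $1\le j\le r$, also denotes the binding component pushed slightly into the page $t=0$.
- $m_j$, for $1\le j\le r$, is the curve $t\mapsto(\psi_t(q_j),t)$, where $q_j\in\operatorname{int}S$ is very close to $\gamma_j$. It is a positive meridian of the binding. It bounds a normal disc, disjoint from $b$, swept out by the radial segment from $\gamma_j$ to $q_j$.
- $b'$ is the push-off of $b$ along the constant vector field $X=\partial_x$. Its strands are $z_i(t)+\varepsilon$, with $\varepsilon>0$ small.

## 3. Intersection numbers

For $s\in\mathbb Z^{r-1}$ put
$$f_s(z,t)=\frac{\prod_{i=1}^n\big(z-z_i(t)\big)}{\prod_j\big(z-p_j(t)\big)^{s_j}}.$$
This is a smooth complex function on $M\setminus B$ with zero set $b$.

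**Lemma 1.** *The winding numbers of $f_s$ along these curves are as follows, where $j\ge2$.*

| $c$ | $\mu_i$ | $\gamma_j$ | $m_1$ | $\gamma_1$ | $m_j$ | $b'$ |
|---|---|---|---|---|---|---|
| $w(f_s\circ c)$ | $1$ | $s_j$ | $0$ | $n-\sum_l s_l$ | $a_j-(Qs)_j$ | $a_\sigma-\sum_l s_la_l$ |

*Proof.* We first show that
$$w\Big(\prod_{i\ne i'}\big(z_i(t)-z_{i'}(t)\big)\Big)=a_\sigma,\qquad w\Big(\prod_i\big(z_i(t)-\psi_t(q)\big)\Big)=a_j\quad(q\in U_j).\tag{3}$$
The first product is over ordered pairs. Replace $z_i(t)$ by $\psi_u(y_i(t))$, and $\psi_t(q)$ by $\psi_u(q)$. Both products become nowhere zero functions on the square $0\le t,u\le1$. So we may compute along the side $u=0$ followed by the side $t=1$, instead of along the diagonal.

On the side $u=0$ we read the braid word. A letter $\sigma_i$ contributes two half turns to the first product and nothing to the second. A letter $\rho_l$ contributes nothing to the first and $\delta_{jl}$ turns to the second. The side $t=1$ contributes nothing, because the points $x_i$ stay fixed outside the disc $D_0$ while $\psi_u(q)$ traces a loop inside it. This proves (3).

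The entries for $\mu_i$, $\gamma_j$ and $\gamma_1$ are the argument principle for the rational function $f_s(\cdot,0)$; recall that $\gamma_j$ runs clockwise.

Along $m_1$, the point $z=q_1$ is constant, and all zeros and poles stay in the disc $|z|<|q_1|$. So the winding number is $0$.

Along $m_j$, the numerator winds $a_j$ times by (3), and the denominator winds $(Qs)_j$ times by (1).

Finally, the total winding number along $b'$ is that of
$$\prod_i f_s(z_i+\varepsilon,t)=\varepsilon^n\,\frac{\prod_{i\ne i'}(z_i+\varepsilon-z_{i'})}{\prod_l\prod_i\big(z_i+\varepsilon-p_l(t)\big)^{s_l}}.$$
Drop the constant $\varepsilon^n$, let $\varepsilon\to0$, and apply (3) with $q=p_l$. ∎

**Lemma 2.** *If $F$ is a Seifert surface of $b$ and $s_j=F\cdot\gamma_j$ for $j\ge2$, then*
$$Qs=a,\qquad F\cdot B=n,\qquad F\cdot b'=a_\sigma-\sum_j s_ja_j.$$
*Conversely, every integer solution of $Qs=a$ arises from a Seifert surface in this way.*

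*Proof.* The manifold $M\setminus(B\cup b)$ fibres over the circle, with fibre $\operatorname{int}S\setminus\{x_1,\dots,x_n\}$ and section $m_1$. Its first homology is therefore generated by the $\mu_i$, the $\gamma_j$ with $j\ge2$, and $m_1$.

On these generators the homomorphism $c\mapsto F\cdot c$ takes the values $1$, $s_j$ and $0$. The last value holds because $m_1$ bounds a disc disjoint from $b$. These are the first three entries of the table, so
$$F\cdot c=w(f_s\circ c)\qquad\text{for every cycle } c \text{ in } M\setminus(B\cup b).$$
The remaining three entries now give the three assertions, since each $m_j$ also bounds a disc disjoint from $b$ and so has $F\cdot m_j=0$.

Conversely, suppose $Qs=a$. By the table, $f_s/|f_s|$ has degree zero on every meridian of $B$. Its restriction to the complement of thin tubes about $B$ therefore extends over the tubes, giving a smooth map $g:M\setminus b\to S^1$.

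Near each point of $b$, the pair $(f_s,t)$ is a coordinate system. Hence the closure $F$ of a regular fibre of $g$ is a compact embedded surface with boundary $b$. Co-orient it by $g$, so that $F\cdot c$ is the degree of $g$ on $c$. The first two entries of the table show that $F$ induces the given orientation on $b$ and that $F\cdot\gamma_j=s_j$.

If a connected surface is wanted, join the other components by tubes to one component with boundary. A tube can start on whichever side the orientations require, by passing around $b$. Tubing changes no intersection number. ∎

## 4. The contact structure

**Lemma 3.** *Every Seifert surface $F$ of $b$ satisfies*
$$sl(b,F)=F\cdot b'-F\cdot B+\sum_j Q_{jj}\,(F\cdot\gamma_j).$$

*Proof.* Let $R$ be the Reeb field of $\alpha$, and let $\pi(v)=v-\alpha(v)R$ be the projection onto $\xi$ along $R$. If $R$ is positively transverse to an oriented plane, then $\pi$ maps that plane isomorphically onto $\xi$, preserving orientation.

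This applies to the pages, since $d\alpha>0$ on them means that $dt(R)>0$ on $M\setminus B$. It also applies to small normal discs of $B$. Indeed, a nonzero normal component of $R$ at a point of $B$ would make $dt(R)$ negative somewhere nearby. So $R$ is tangent to $B$, and it points in the positive direction because $\alpha>0$ on $B$.

Since $X$ is tangent to the pages, $Y=\pi(X)$ is a nowhere zero section of $\xi$ over $M\setminus B$.

*Step 1: $X$ and $Y$ give the same framing of $b$.* The nonzero vectors $v_u=X-u\,\alpha(X)R$, for $0\le u\le1$, join $X$ to $Y$. They satisfy
$$\alpha(v_u)\,dt(v_u)=-u(1-u)\,\alpha(X)^2\,dt(R)\le0.$$
Every nonzero tangent vector $v$ of $b$ has $\alpha(v)\,dt(v)>0$. So $v_u$ is never tangent to $b$, and $F\cdot b^Y=F\cdot b'$.

*Step 2: the index of $Y$ about $\gamma_j$ is $1-Q_{jj}$ for $1\le j\le r$, where we set $Q_{11}=0$.* Here the index is the winding number of $Y$ along $m_j$ in an oriented trivialisation of $\xi$ over the normal disc bounded by $m_j$.

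Let $N$ be the outward radial vector of this disc along $m_j$. It winds once in a trivialisation of the tangent bundle of the disc, so $\pi(N)$ winds once in the trivialisation of $\xi$.

The vector $N$ is also tangent to the pages. In our coordinates it is $d_{q_j}\psi_t(\nu)$, where $\nu$ is the direction of the radial segment from $\gamma_j$ to $q_j$. Thus $N$ turns $Q_{jj}$ times relative to $X$. For $j\ge2$ this is (2), and for $j=1$ it holds because $\psi_t$ is the identity near $\gamma_1$. Applying $\pi$, we see that $\pi(N)$ turns $Q_{jj}$ times relative to $Y$. Hence $Y$ winds $1-Q_{jj}$ times.

*Step 3: counting.* Isotope $F$, keeping its boundary fixed, so that it meets thin tubes about $B$ in normal discs. Use a nowhere zero section $e$ to give an oriented trivialisation of $\xi|_F$. Then $Y$ becomes a map $F\setminus B\to\mathbb C\setminus\{0\}$.

Its winding number along $b=\partial F$ is $F\cdot b^Y-F\cdot b^e$, because each positive turn adds a positive meridian of $b$ to the push-off. This winding number is also the sum of the winding numbers of $Y$ about the points of $F\cap B$. By Steps 1 and 2,
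$$F\cdot b'-sl(b,F)=\sum_{j=1}^r(1-Q_{jj})\,(F\cdot\gamma_j).$$
This is the stated formula. ∎

## 5. Proofs of the theorems

**Proof of Theorem B.** The existence criterion is part of Lemma 2. Substituting the values from Lemma 2 into Lemma 3 gives
$$sl(b,F)=\Big(a_\sigma-\sum_j s_ja_j\Big)-n+\sum_j Q_{jj}s_j.\qquad∎$$

**Proof of Theorem A.** Since $b$ is null-homologous, it has a Seifert surface, so $Qs=a$ has an integer solution. It remains to compute $Q$.

Given a round circle and $\tau\in\mathbb R$, let $T^\tau$ rotate the enclosed disc counterclockwise through the angle $2\pi\tau$, with the angle tapering to zero across a thin annulus just outside. Then $T=T^1$ is the positive (right-handed) Dehn twist about the circle: the image of an arc entering the annulus turns to the right.

*The annulus.* Take $p_2=0$, a twist circle centred at $0$, and $\psi_t=T^{kt}$. Then $Q=(k)$, so $a_\rho=ks$ with $s=F\cdot\gamma_2$. Theorem B gives
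$$sl(b,F)=-n+a_\sigma+s(k-a_\rho)=-n+a_\sigma+a_\rho(1-s).$$
If $k\ne0$ then $s=a_\rho/k$, and if $k=0$ then $a_\rho=0$. This proves part 1 for every Seifert surface, and in particular for the canonical surface of [KP] when $k=0$.

*The pair of pants.* Take the three twist circles centred at $0$, $p_2$ and $p_3$, and let $\psi_t=T_1^{k_1t}T_2^{k_2t}T_3^{k_3t}$. Write $E(\tau)=\exp(2\pi\sqrt{-1}\,\tau)$. For $q$ near $\Delta_j$,
$$\psi_t(q)=E(k_1t)\big(p_j+E(k_jt)(q-p_j)\big).$$
By (1),
$$Q=\begin{pmatrix}k_1+k_2&k_1\\ k_1&k_1+k_3\end{pmatrix},$$
so $Qs=a$ is the system in the statement. Adding its two equations gives
$$s_2Q_{22}+s_3Q_{33}=a_2+a_3-(s_2+s_3)k_1.$$
Theorem B now yields
$$sl(b,F)=-n+a_\sigma+a_2(1-s_2)+a_3(1-s_3)-(s_2+s_3)k_1.\qquad∎$$

**Remark 1.** Letting $q\to p_j$ in (1), for $l\ne j$, shows that $Q$ is symmetric. Using $Qs=a$, Theorem B therefore takes the form given in [K]:
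$$sl(b,F)=-n+a_\sigma+\sum_j a_j(1-s_j)-\sum_j s_j\sum_{l\ne j}Q_{jl}.$$

**Remark 2.** In the pants case the choice of Seifert surface can matter. Take $(k_1,k_2,k_3)=(-1,2,2)$ and the trivial $1$-braid. Every $s=(m,m)$ with $m\in\mathbb Z$ solves $Qs=0$, and the corresponding self-linking number is $2m-1$.

## References

Theorem numbers refer to the arXiv versions.

[Be] D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983), 87–161.

[BB] J. S. Birman and T. E. Brendle, *Braids: a survey*, arXiv:math/0409205.

[BH] B. Bode and M. Hirasawa, *Saddle point braids of braided fibrations and pseudo-fibrations*, arXiv:2309.04972.

[C] J. Conway, *Transverse surgery on knots in contact 3-manifolds*, arXiv:1409.7077.

[DK] S. Durst and M. Kegel, *Computing rotation and self-linking numbers in contact surgery diagrams*, arXiv:1605.00795.

[DKL] S. Durst, M. Kegel and J. E. Licata, *Rotation numbers and the Euler class in open books*, arXiv:1812.05886.

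[IK1] T. Ito and K. Kawamuro, *Open book foliation*, Geom. Topol. 18 (2014), 1581–1634; arXiv:1112.5874.

[IK2] T. Ito and K. Kawamuro, *On the self-linking number of transverse links*, Geom. Topol. Monogr. 19 (2015), 157–171; arXiv:1409.3814.

[K] K. Kawamuro, *The self-linking number in planar open book decompositions*, Math. Res. Lett. 19 (2012), 41–58; arXiv:1103.1088.

[KP] K. Kawamuro and E. Pavelescu, *The self-linking number in annulus and pants open book decompositions*, Algebr. Geom. Topol. 11 (2011), 553–585; arXiv:0901.0414.

[S] S. Smale, *Diffeomorphisms of the 2-sphere*, Proc. Amer. Math. Soc. 10 (1959), 621–626.
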